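# Stahl-type asymptotics for least-squares Frobenius–Padé approximants, vector fitting, and the AAA algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be holomorphic on a continuum $K$ with connected complement and have a multivalued continuation outside $K$ that avoids a polar set. We study the rational approximants $P/Q$ obtained by minimizing a weighted least-squares norm of the linear form $Qf-P$. For arbitrary polynomial weights, we find the limit distribution of the poles and the exact geometric rate of convergence in capacity, on $K$ and beyond it. It follows that the AAA algorithm converges geometrically in capacity on every such $K$. If its greedy step is protected against spurious poles, it attains the rate of best rational approximation, and its poles fill the branch cut of minimal condenser capacity. The unmodified Sanathanan–Koerner (vector fitting) iteration approaches the same optimum geometrically in the number of iterations.

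## 1. Introduction

An expansion of an analytic function $f$ in polynomials orthogonal on an interval converges only inside an ellipse. To go further, one replaces the partial sums by rational functions. Frobenius–Padé approximants do this by linear algebra alone: the first $2n+1$ Fourier coefficients of $Qf-P$ are required to vanish. The methods that now dominate computation keep this linearization but treat it in the least-squares sense. The following definition covers the main ones.

Throughout, $K\subset\mathbb C$ is a compact connected set with more than one point and with connected complement $\Omega:=\overline{\mathbb C}\setminus K$. We write $\mathcal P_n$ for the polynomials of degree at most $n$ and $\|\cdot\|_K$ for the supremum norm.

**Definition.** Let $f$ be holomorphic on $K$. Let $\mu,\beta$ be non-zero finite positive measures on $K$, let $\ell\in\mathcal P_{n+1}\setminus\{0\}$, and let $T\subset K$ be a set of zeros of $\ell$. A function $R$ holomorphic on $K$ is *admissible* if it vanishes on $T$ and $R/\ell\in L^2(\mu)$. A pair $(p,q)\in\mathcal P_n^2$ is admissible if $qf-p$ is, and then we put
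$$
\|(p,q)\|:=\big\|(qf-p)/\ell\big\|_{L^2(\mu)}. \tag{1}
$$
A *least-squares Frobenius–Padé approximant* of degree $n$ is $P/Q$, where $(P,Q)$ minimizes (1) among the admissible pairs with $\|q\|_{L^2(\beta)}=1$.

Three choices of the data are of particular interest.

1. Let $K$ be an interval, $\ell\equiv1$, $T=\varnothing$, and $\beta=\mu$. By Parseval's identity, we minimize the sum of the squared moduli of all Fourier coefficients of $Qf-P$.
2. In the *Sanathanan–Koerner iteration* [SK], $T=\varnothing$ and $\ell$ is the denominator found at the previous iteration. Vector fitting [GS] is its implementation in partial fractions.
3. In the *AAA algorithm* [NST], a finite sample set $Z$ is given. At degree $n$ one has support points $T=\{t_0,\dots,t_n\}\subset Z$ and takes $\ell=\prod_j(z-t_j)$. The measure $\mu$ is the counting measure of $Z\setminus T$, and $\beta=\sum_j|\ell'(t_j)|^{-2}\delta_{t_j}$. The next support point is a point of $Z\setminus T$ where the error is largest.

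The convergence theorems known to us for linear schemes of this kind rest on special structure. Classical Frobenius–Padé approximants to Markov functions were studied by Gonchar, Rakhmanov, and Suetin [GRS]. Aptekarev, Bogolubsky, and Yattselev [ABY] found their strong asymptotics along ray sequences, allowing complex analytic densities. The difficulties caused by general branch points are discussed in [RS]. Denisov and Yattselev [DY] analyze AAA on an interval for Nevanlinna–Pick functions and Pólya frequency series. On the disk, stability of linearized least-squares approximants goes back to Mullis and Roberts [MR]. At a fixed degree, vector fitting need not converge [LA]. Nakatsukasa and Trefethen [NT] name as the true theoretical challenge for AAA a theorem ensuring that its approximants are near-best.

We take up this question for the class in which the best rate is known. Let $\mathcal S(K)$ consist of the functions holomorphic on $K$ that continue along every path in $\Omega\setminus\Sigma$, where $\Sigma\subset\Omega$ is a compact polar set, and whose continuation is not single-valued. It contains every irrational algebraic function holomorphic on $K$. We fix $\Sigma$ and assume, as we may, that $\infty\in\Sigma$.

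A *cut* is a compact set $F\subset\Omega$ such that $\overline{\mathbb C}\setminus F$ is a domain to which $f$ extends holomorphically. Let $\operatorname{cap}(K,F)$ be the condenser capacity, that is, the Green capacity of $F$ in $\Omega$. Let $\rho_n(f,K)$ be the error of best uniform approximation on $K$ by rational functions of degree at most $n$. Put
$$
\tau:=2\big/\inf_F\operatorname{cap}(K,F),
$$
where the infimum is over all cuts.

**Proposition 1.** *Let $f\in\mathcal S(K)$. Then $0<\tau<\infty$ and $\rho_n(f,K)^{1/n}\to e^{-\tau}$* (Gonchar and Rakhmanov [GR], building on work of Stahl). *Moreover, for every cut $F$* (Parfenov [Pa], Prokhorov [Pr]),
$$
\limsup_{n\to\infty}\big(\rho_0(f,K)\cdots\rho_n(f,K)\big)^{1/n^2}\le\exp\{-1/\operatorname{cap}(K,F)\}. \tag{2}
$$

Let us describe the argument informally. For a Markov function the linear form changes sign on the interval, which turns the approximant into an interpolant and leads to an equilibrium problem [GRS, ABY]. For complex $f$ there is no such information, and the cut is not known in advance. We take limits of $n^{-1}\log|Qf-P|$ on the whole Riemann surface of $f$, in the spirit of [St, BSY]. We do the same for the functions of the second kind that come from the normal equations. A maximum principle shows that the two limits are dual to each other. This forces $Q$ to be as large as any denominator with the same residual, and it produces the cut.

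## 2. Main Results

Let $g$ be the Green function of $\Omega$ with pole at infinity, extended by zero to $K$. Put $K_s:=\{g\le s\}$ and $\Gamma_s:=\partial K_s$. Denote by $G^\lambda$ the Green potential of a measure $\lambda$ in $\Omega$, and by $V^\lambda$ its logarithmic potential. The index $n$ may run through any sequence of integers tending to infinity.

A sequence of measures $\mu_n$ on $K$ is *regular* if
$$
\big(\|p_n\|_{L^2(\mu_n)}/\|p_n\|_K\big)^{1/n}\to1
$$
for all non-zero polynomials $p_n$ of degree $O(n)$. A fixed measure on an interval with almost everywhere positive density is an example. So are the counting measures of the sample sets in Theorem 4.

Multiplying $\ell$ by a constant does not change the approximant, so we assume that $\|\ell_n\|_K=1$. Every such sequence has a subsequence along which
$$
n^{-1}\log|\ell_n|\to U\quad\text{in }L^1_{\rm loc}(\mathbb C), \tag{3}
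$$
with $U$ subharmonic.

**Theorem 2.** *Let $f\in\mathcal S(K)$. There are $\delta,c_0>0$, depending only on $f$ and $K$, with the following property. Let $r_n=P_n/Q_n$ be least-squares Frobenius–Padé approximants for data $(\mu_n,\beta_n,\ell_n,T_n)$, where $\{\mu_n\}$ is regular and (3) holds. Then there are a cut $F$ disjoint from $K_\delta$, a probability measure $\lambda$ on $F$, and a function $h\ge c_0$ harmonic in $\Omega$, all depending only on $f$, $K$, and $U$, such that*
$$
2G^\lambda=h\ \text{ on }F\setminus\Sigma,\qquad 2G^\lambda<h\ \text{ in }\Omega\setminus F. \tag{4}
$$
*The function $h$ is the harmonic extension to $\Omega$ of the boundary function $\mathrm{const}-V^\lambda-U$. As $n\to\infty$,*
$$
\frac1n\sum_{Q_n(a)=0}\delta_a\ \overset{*}{\to}\ \lambda, \tag{5}
$$
$$
\frac1n\log|f-r_n|\to2G^\lambda-h\quad\text{in capacity on compact subsets of }\Omega\setminus F, \tag{6}
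$$
$$
\big\|s_n(f-r_n)\big\|_K^{1/n}\to\exp\big\{-\inf\nolimits_\Omega h\big\}. \tag{7}
$$
*Here $s_n$ is the monic polynomial formed by the zeros of $Q_n$ in $K_\delta$, and $\deg s_n=o(n)$.*

The zeros of $s_n$ are the spurious poles. The set where $|s_n|<e^{-\varepsilon n}$ has capacity tending to zero. Hence, even without (3), for every $c<c_0$ we have
$$
\operatorname{cap}\big\{z\in K:\ |f-r_n|(z)>e^{-cn}\big\}\to0. \tag{8}
$$
With $\ell_n\equiv1$, the theorem gives the asymptotics of least-squares approximants of an orthogonal expansion, for any regular measure and any complex $f\in\mathcal S(K)$.

**Proposition 3.** *In Theorem 2 one has $\inf_\Omega h\le\tau$, and equality holds for some $U$. All such $U$ give $h\equiv\tau$ and the same $F=:F_f$ and $\lambda=:\lambda_f$. The cut $F_f$ has minimal condenser capacity, and $\lambda_f$ is its Green equilibrium distribution.*

We call a sequence of approximants *optimal* if (5)–(7) hold with $F=F_f$, $\lambda=\lambda_f$, and $h\equiv\tau$. By Proposition 1, the limit in (7) is then the rate of best approximation.

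We turn to AAA. Fix $0<\eta\le\operatorname{dist}(K,\Gamma_\delta)$. For the approximant $r_k=P_k/Q_k$ at degree $k$, define
$$
\chi_k(t):=\prod_{Q_k(a)=0}\min\Big\{1,\frac{|t-a|}\eta\Big\},\qquad e_k:=\chi_k\,|f-r_k|,
$$
where $e_k$ is extended by continuity to the zeros of $Q_k$. Let $m_k$ be the maximum of $e_k$ over the sample points that are not yet support points.

**Theorem 4.** *Let $f\in\mathcal S(K)$. Let $Z_n\subset\partial K$ be finite sets such that $\log\#Z_n=o(n)$ and every point of $\partial K$ is within $o(n^{-3})$ of $Z_n$. For each $n$, run AAA on $Z_n$ up to degree $n$.*

(i) *However the support points are chosen, the outputs satisfy (8) and have $o(n)$ poles in $K_\delta$.*

(ii) *Suppose that in the $n$-th run*
$$
e_k(t_{k+1})\ge e^{-o(n)}m_k\quad\text{for all but }o(n)\text{ indices }k<n. \tag{9}
$$
*Then the outputs are optimal, and the support points are asymptotically distributed according to the balayage of $\lambda_f$ onto $K$.*

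**Remark.** Condition (9) always holds for the *safeguarded* rule, which takes $t_{k+1}$ to maximize $e_k$. This rule permits the standard choice whenever that choice is at distance at least $\eta$ from the zeros of $Q_k$. The standard rule gives $e_k(t_{k+1})\ge\chi_k(t_{k+1})m_k$. So the unmodified algorithm is optimal unless, for infinitely many $n$, a positive proportion of its support points land where $\chi_k$ is exponentially small, that is, next to spurious poles. We do not know whether this can happen for $f\in\mathcal S(K)$.

The Sanathanan–Koerner iteration needs no safeguard.

**Theorem 5.** *Let $\{r_n^{(0)}\}$ be as in Theorem 2. Let $r_n^{(k)}$ be the $k$-th Sanathanan–Koerner iterate, computed with the measures $\mu_n$ and arbitrary normalizing measures on $K$. For each $k$, Theorem 2 applies to $\{r_n^{(k)}\}_n$, and the corresponding $h_k,\lambda_k$ satisfy*
$$
\sup_\Omega|h_k-\tau|\le C\theta^k\quad(k\ge1),\qquad\lambda_k\overset{*}{\to}\lambda_f .
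$$
*Here $\theta\in(0,1)$ depends only on $f$ and $K$.*

**Remark.** Baratchart, Stahl, and Yattselev [BSY] describe the poles of approximants that are *assumed* to converge at the best rate, for Jordan domains and finitely-valued $f$. In Theorems 4 and 5 the rate is a conclusion.

**Remark.** All statements concern exact arithmetic and $n$-th root asymptotics. We do not treat disconnected $K$, singularities on $K$, or the classical Frobenius–Padé system of $2n+1$ equations.

## 3. Proofs

### 3.1. Preliminaries

Standard potential theory is taken from [Ra, ST]. Fix $s_0>0$ such that $f$ is holomorphic on $K_{3s_0}$ and $K_{3s_0}\cap\Sigma=\varnothing$. Put $A:=\{0<g<3s_0\}$. We count the constant $-\infty$ as subharmonic.

Let $k_n$ be holomorphic functions, scalar or with $O(n)$ components. We write $k_n\leadsto v$ if the functions $n^{-1}\log|k_n|$ are locally uniformly bounded above and tend to a subharmonic function $v$ in $L^1_{\rm loc}$ (locally uniformly, if $v\equiv-\infty$). We use the following facts [H, §3.2].

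- The upper bound alone yields such a subsequence.
- An inequality between subharmonic functions that holds almost everywhere holds everywhere.
- *Hartogs' lemma:* $\limsup\max_B(n^{-1}\log|k_n|-w)\le\max_B(v-w)$ for compact $B$ and continuous $w$.

Where $v$ is harmonic, scalar $k_n$ have locally $o(n)$ zeros. After these are divided out, the convergence is locally uniform. In particular, it takes place in capacity.

Let $u\not\equiv-\infty$ be subharmonic in $\mathbb C$ with $u\le g+O(1)$. Denote by $H[u]$ the integral of $u|_{\partial K}$ against the harmonic measure of $\Omega$, and put $\widehat u:=g+H[u]$. By the Poisson–Jensen formula, $\widehat u-u$ is the Green potential of a measure of mass at most $1$. This measure is the Riesz measure of $u$ in $\Omega$, plus an atom at infinity if the total Riesz mass of $u$ is less than $1$.

**Lemma 6.** (a) *If $k_n\leadsto v\not\equiv-\infty$ in a connected neighborhood of $K$ and $\{\mu_n\}$ is regular, then $n^{-1}\log\|k_n\|_K$ and $n^{-1}\log\|k_n\|_{L^2(\mu_n)}$ both tend to $\max_Kv>-\infty$.*

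(b) *If $\kappa$ is a finite measure on $\Omega$, then $\liminf_{s\to0}\max_{\Gamma_s}G^\kappa=0$.*

*Proof.* (a) Hartogs' lemma gives the upper bound for the first limit. If $\|k_n\|_K\le e^{an}$ along a subsequence, the two-constants theorem gives $v\le a+Cg$ near $K$, so $\max_Kv\le a$. This proves the first limit. By the Bernstein–Walsh theorem, for any $M$ the functions $k_n$ are approximated on $K$ within $e^{-Mn}$ by polynomials of degree $O(n)$. Regularity now gives the second limit.

(b) Map $\Omega$ conformally onto the exterior of the unit disk. For $z\in\Gamma_s$ and a pole $a$ with $g(a)=\sigma$, the Green function is at most
$$
\log\frac{\sinh((s+\sigma)/2)}{\sinh(|s-\sigma|/2)}\le s+\log\frac{s+\sigma}{|s-\sigma|}.
$$
The integral of the last logarithm against $ds/s$ over $(0,\infty)$ is a finite constant independent of $\sigma$. Integrate against $\kappa$, average against $ds/s$ over $[\varepsilon^2,\varepsilon]$, and let $\varepsilon\to0$. ∎

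### 3.2. Subharmonic Functions on the Riemann Surface of $f$

Put $X:=\Omega\setminus\Sigma$, which is connected. The Riemann surface of $f$ over $X$ is a connected unramified covering with at least two and at most countably many sheets. Let $\mathfrak S$ be its disjoint union with one more copy of $X$, labeled $\star$. Over a disk in $X$ we label the sheets by $a,b,\dots$ and write $\varphi_a$ for the pull-back of a function $\varphi$ on $\mathfrak S$. The label $0$ is reserved for the sheet over $A$ that carries the original function $f$.

A *system* is a subharmonic function $\varphi$ on $\mathfrak S$ such that
$$
\varphi_a\le\max\{\varphi_b,\varphi_c\}\quad\text{for any three distinct sheets }a,b,c. \tag{10}
$$
Thus all values of $\varphi$ over a point $z$ equal their maximum $\varphi^+(z)$, with at most one exception. An exceptional sheet is called *low*, and $\varphi^-(z)$ denotes the smallest value. The function $\varphi^+$ equals $\max\{\varphi_a,\varphi_b\}$ for any $a\ne b$, so it is subharmonic. Define the *trace*
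$$
\operatorname{tr}\varphi:=\varphi^++\varphi^-=\min_{a\ne b}(\varphi_a+\varphi_b).
$$
The maximum of two systems is a system, and so is the sum of a system and a harmonic function on $X$. If $\varphi\le\xi$ and the two traces are equal and finite, then $\varphi=\xi$.

Let $(p_n,q_n)$ be pairs of holomorphic functions on $X$, possibly vector-valued, with $n^{-1}\log(|p_n|+|q_n|)$ locally uniformly bounded above. Along a subsequence they *generate* a system:
$$
q_nf_a-p_n\leadsto\varphi_a,\qquad q_n\leadsto\varphi_\star,\qquad(p_n,q_n)\leadsto\varphi^+ .
$$
Indeed, each of these linear forms is a combination of any two others, with meromorphic coefficients independent of $n$. This gives (10).

For finitely many sheets, the next lemma is essentially a lemma of Eremenko and Sodin [ES] on $\delta$-subharmonic functions with disjoint supports. Our proof uses the sup-convolution familiar from the theory of viscosity solutions.

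**Lemma 7.** *The trace of a system is subharmonic.*

*Proof.* The claim is local and is stable under decreasing limits. Replacing $\varphi$ by $\max\{\varphi,-M\}$, we may assume that $\varphi$ is bounded over a closed disk $B$. Put
$$
\varphi_a^\varepsilon(z):=\max_{\zeta\in B}\big(\varphi_a(\zeta)-|z-\zeta|^2/\varepsilon\big).
$$
These functions satisfy (10) and decrease to $\varphi_a$ as $\varepsilon\downarrow0$. The functions $\varphi_a^\varepsilon+|z|^2/\varepsilon$ are convex. On a smaller disk and for small $\varepsilon$, each $\varphi^\varepsilon_a$ is subharmonic, being a continuous supremum of translates of $\varphi_a$ shifted by constants. It suffices to show that $W:=\operatorname{tr}\varphi^\varepsilon$ is subharmonic there.

Given two points $z_1,z_2$, choose $a\ne b$ so that $\{a,b\}$ contains the low sheets of $\varphi^\varepsilon$ at both points. Then $W\le\varphi^\varepsilon_a+\varphi^\varepsilon_b$, with equality at $z_1$ and $z_2$. Hence $W+2|z|^2/\varepsilon$ is convex. Therefore $\Delta W$ is a measure with non-negative singular part. The density of its absolutely continuous part is the trace of the Alexandrov Hessian of $W$ [EG, §§6.3–6.4].

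The countably many sets $\{W=\varphi^\varepsilon_a+\varphi^\varepsilon_b\}$ cover the disk. At almost every point of such a set, which we may take to be a density point, the Hessians of the two sides agree. Thus the density of $\Delta W$ is non-negative almost everywhere. ∎

**Lemma 8.** *Let $\xi$ be a system whose trace is harmonic in $X$.*

(a) *The system $\xi$ is continuous.*

*Suppose further that $\xi^+-\xi^-$ is bounded near $\Sigma$ and that the sheet $0$ is low on some annulus $\{0<g<s\}$. Put $D:=\{z\in X:\xi^-(z)<\xi^+(z)\}$.*

(b) *The set $D$ is a domain in which $\xi^\pm$ are harmonic. The low sheet defines a single-valued continuation of $f$ to $D$.*

(c) *If $\varphi\le\xi$ is a system and $\varphi^+=\xi^+$ at some point of $D$, then $\varphi=\xi$.*

*Proof.* (a) Given $z_0$ and $a$, there is $b\ne a$ such that the inequality $\xi_a\ge\operatorname{tr}\xi-\xi_b$ is an equality at $z_0$. So $\xi_a$ is also lower semicontinuous at $z_0$.

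(b) By continuity, the low sheet is locally constant in $D$. Hence $\xi^+$ and $\xi^-$ are subharmonic in $D$ with harmonic sum, and so they are harmonic. A component of $D$ that misses the annulus is relatively compact in $\Omega$. On it, $\xi^+-\xi^-$ is bounded and harmonic, and it vanishes on the boundary outside the polar set $\Sigma$. This is impossible, so $D$ is connected and (b) follows.

(c) The maximum principle gives $\varphi^+=\xi^+$ in $D$. By Lemma 7, either $\operatorname{tr}\varphi\equiv\operatorname{tr}\xi$, in which case we are done, or $\operatorname{tr}\varphi<\operatorname{tr}\xi$ everywhere. Assume the latter.

Since $f$ is multivalued, $D\ne X$, so there is a point $z_0\in X\cap\partial D$. Some sheet $a$ satisfies $\varphi_a<\xi^+$ at $z_0$, and hence in a disk $B$ about $z_0$. At a point of $B\cap D$, both $a$ and the low sheet of $\xi$ are low for $\varphi$, so they coincide. Thus $\xi_a=\xi^-$ throughout $B$. Then $\xi^+-\xi^-=\operatorname{tr}\xi-2\xi_a$ is superharmonic and non-negative in $B$, and it vanishes at $z_0$. So it vanishes identically in $B$, contradicting $z_0\in\partial D$. ∎

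### 3.3. A Priori Estimates

We work in the setting of Theorem 2 and pass to subsequences freely.

There is $L_0=L_0(f,K)$ such that
$$
\|p\|_K+\|q\|_K\le e^{L_0n}\|qf-p\|_K,\qquad p,q\in\mathcal P_n,\ n\ge1 .
$$
Otherwise, as $f$ is not rational, there would be pairs with $\|p_n\|_K+\|q_n\|_K=1$ and $\|q_nf-p_n\|_K^{1/n}\to0$ along a subsequence. The system they generate has $\varphi_0\equiv-\infty$ by Lemma 6(a). It then equals $-\infty$ on the whole Riemann surface of $f$, which has at least two sheets. So $\varphi^+\equiv-\infty$, contradicting the normalization.

By Lemma 6(a) and the bound $|\ell_n|\le1$ on $K$, admissible pairs satisfy
$$
\|p\|_K+\|q\|_K\le e^{(L_0+1)n}\|(p,q)\|\quad\text{for large }n .
$$
In particular, (1) is a Hilbert norm on the admissible pairs, and minimizers exist.

Take an orthonormal basis of admissible pairs and collect it into a vector-valued pair $(\mathbf p_n,\mathbf q_n)$. Then
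$$
|\mathbf q_n(z)|=\max\{|q(z)|:\ \|(p,q)\|\le1\}. \tag{11}
$$
Let $\Phi$ be the system generated by $(\mathbf p_n,\mathbf q_n)$, and put $u:=\Phi_\star$. We regard $u$ as defined in all of $\mathbb C$, and $\Phi_0$ as defined across $K$. The estimate above gives $\Phi^+\le L_0+1+g$. Note that $\Phi$ does not depend on $\beta_n$.

**Lemma 9.** *There are $L,c_0>0$, depending only on $f$ and $K$, such that*
$$
\Phi_0\le\widehat U+Lg\ \text{ on }A,\qquad h:=\widehat u-\widehat U\ge c_0\ \text{ in }\Omega .
$$

*Proof.* We have $\max_KU=0$. So $g-\widehat U$ is non-negative and harmonic in $\Omega$, and it is at most $3s_0$ at some point of $\Gamma_{3s_0}$. By Harnack's inequality, $H[U]\ge-C$ on $\Gamma_{3s_0}$ with $C=C(K,s_0)$.

Let $\pi$ be a polynomial with $\operatorname{Re}\pi>U$ on $\partial K$. Then $|\ell_n|\le|e^{n\pi}|$ on $K$ for large $n$. Lemma 6(a), applied to $(\mathbf q_nf-\mathbf p_n)e^{-n\pi}$, gives $\Phi_0\le\operatorname{Re}\pi$ on $K$. The maximum principle in $A$ now yields $\Phi_0\le H[\operatorname{Re}\pi]+Lg$, with $L$ depending only on $f$ and $K$. By the Walsh–Lebesgue theorem, real parts of polynomials are dense in the real continuous functions on $\partial K$. Since $U$ is upper semicontinuous, the infimum of $H[\operatorname{Re}\pi]$ over such $\pi$ is $H[U]\le\widehat U$. This proves the first inequality.

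For the second, write $\ell_n=\ell_n'\ell_n''$, where $\ell'_n$ carries the zeros in $K_{s_0}$. Assign to $\ell_n''$ an additional $n+1-\deg\ell_n$ zeros at infinity, and sweep the limit distribution of its zeros onto $\Gamma_{s_0}$. Discretizing the result, we get polynomials $w''_n$ of degree $n+1-\deg\ell'_n$, with zeros on $\Gamma_{s_0}$, such that $n^{-1}\log|w''_n/\ell''_n|\to0$ locally uniformly inside $\Gamma_{s_0}$. Put $w_n:=\ell'_nw''_n$.

Next, sweep the limit distribution of the zeros of $w_n$, a probability measure on $K_{s_0}$, onto $\Gamma_{2s_0}$. Discretizing again, we get $q_n\in\mathcal P_n$ such that $n^{-1}\log|q_n/w_n|$ tends to zero uniformly on $\Gamma_{3s_0}$. Inside $\Gamma_{2s_0}$, it tends in $L^1_{\rm loc}$ to the Green potential of that measure relative to the interior of $\Gamma_{2s_0}$. On $K_{s_0}$ this potential is at least $c_0$, the minimum of the corresponding Green function on $K_{s_0}\times K_{s_0}$.

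Let $p_n\in\mathcal P_n$ interpolate $q_nf$ at the zeros of $w_n$. By Hermite's formula,
$$
\frac{q_nf-p_n}{\ell_n}(z)=\frac{w''_n(z)}{\ell''_n(z)}\,\frac1{2\pi i}\oint_{\Gamma_{3s_0}}\frac{(q_nf)(\zeta)}{w_n(\zeta)}\frac{d\zeta}{\zeta-z}.
$$
So $(p_n,q_n)$ is admissible and $\|(p_n,q_n)\|\le e^{o(n)}$. By (11), $u\ge U+c_0$ in a neighborhood of $K$. Hence $h\ge c_0$. ∎

### 3.4. Functions of the Second Kind

We drop the index $n$. Scale the minimizer so that $E:=(Qf-P)/\ell$ has norm $1$ in $L^2(\mu)$, and then scale $\beta$ so that $\|Q\|_{L^2(\beta)}=1$. Minimality means that $\|q\|_{L^2(\beta)}\le\|(p,q)\|$ for all admissible pairs, with equality at $(P,Q)$. Therefore
$$
\langle(qf-p)/\ell,E\rangle_\mu=\langle q,Q\rangle_\beta\quad\text{for all admissible }(p,q). \tag{12}
$$

For $w$ holomorphic on $K$, put $J(w):=\langle(w-p)/\ell,E\rangle_\mu$, where $p\in\mathcal P_n$ is such that $w-p$ is admissible. The Hermite interpolant of $w$ at the zeros of $\ell$ in $K$ is one such $p$. By (12) with $q=0$, the choice of $p$ does not matter. The functional $J$ is continuous under uniform convergence in a neighborhood of $K$, and
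$$
J(p)=0,\qquad J(qf)=\langle q,Q\rangle_\beta,\qquad p,q\in\mathcal P_n . \tag{13}
$$

Define, for $z\in\Omega$,
$$
C_0(z):=J\Big(\frac1{\cdot-z}\Big),\qquad C_1(z):=J\Big(\frac f{\cdot-z}\Big)-\Big\langle\frac1{\cdot-z},Q\Big\rangle_\beta .
$$
By (13), both functions are $O(z^{-n-2})$ at infinity. Applying (13) to divided differences of $\ell$, $p$, and $q$, we obtain
$$
(\ell C_0)(z)=\Big\langle\frac1{\cdot-z},E\Big\rangle_\mu,\qquad
(qC_1-pC_0)(z)=\Big\langle\frac{qf-p}{\ell\,(\cdot-z)},E\Big\rangle_\mu-\Big\langle\frac q{\cdot-z},Q\Big\rangle_\beta \tag{14}
$$
for admissible $(p,q)$. The first expression is at most $\mu(K)^{1/2}/\operatorname{dist}(z,K)$ in modulus. The second is at most $2\|(p,q)\|/\operatorname{dist}(z,K)$.

Apply the second bound to the components of $(\mathbf p,\mathbf q)$. Since $U$ and $u$ are not identically $-\infty$, the sub-mean value inequality shows that $n^{-1}\log(|C_0|+|C_1|)$ is locally uniformly bounded above in $\Omega$. Hence $(C_1,C_0)$ generates a system $\psi$. The function $\psi^+$ is bounded above near $\Sigma$, and $\psi^+\le-\log|z|+O(1)$ at infinity.

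Put $Y:=C_0f-C_1$ on $A$, so that $Y\leadsto\psi_0$.

**Lemma 10.** *We have*
$$
\psi_\star\le-\widehat U\ \text{ in }X,\qquad u+\psi_0\le Lg\ \text{ on }A,\qquad\Big|\oint_{\Gamma_s}QY\,dz\Big|=2\pi\quad(0<s<3s_0).
$$
*If $\beta$ is a point mass at $t$, then $(z-t)Y(z)$ extends holomorphically across $K$.*

*Proof.* By (14), $\psi_\star+\widehat U\le\widehat U-U$. The left side is subharmonic and bounded above near $\Sigma$, and the right side is a Green potential. The first claim follows from Lemma 6(b) and the maximum principle.

For any admissible pair,
$$
qY=(qf-p)C_0-(qC_1-pC_0). \tag{15}
$$
Applied to $(\mathbf p,\mathbf q)$, this gives $u+\psi_0\le\max\{\Phi_0+\psi_\star,0\}\le Lg$ by Lemma 9.

Now take $(p,q)=(P,Q)$ in (15) and integrate over $\Gamma_s$. The first term contributes $-2\pi iJ(Qf-P)=-2\pi i$. By (14), the second contributes a multiple of $\|E\|^2_{L^2(\mu)}-\|Q\|^2_{L^2(\beta)}=0$.

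Finally,
$$
Y(z)=-J\Big(\frac{f(\cdot)-f(z)}{\cdot-z}\Big)+\Big\langle\frac1{\cdot-z},Q\Big\rangle_\beta ,
$$
and the first term is holomorphic across $K$. ∎

### 3.5. Asymptotic Analysis

We now prove Theorem 2. Let $\varphi\le\Phi$ be the system generated by the normalized minimizers $(P_n,Q_n)$. Put
$$
c:=-\widehat u-\widehat U,\qquad G:=\widehat u-u,\qquad\xi:=\max\{\Phi+c,\psi\}.
$$
The function $c$ is harmonic in $\Omega\setminus\{\infty\}$ and equals $-2\log|z|+O(1)$ at infinity. Hence $2\xi^+-c$ is bounded above near $\Sigma$. On $A$, Lemmas 9 and 10 give
$$
-\widehat U-G\le\xi_\star\le-\widehat U,\qquad\xi_0\le Lg-\widehat u+G .
$$
Therefore
$$
\operatorname{tr}\xi-c\le Lg+G,\qquad\xi_\star-\xi_0\ge c_0-Lg-2G\qquad\text{on }A. \tag{16}
$$

*Step 1: the trace of $\xi$ is harmonic.* By Lemma 7, Lemma 6(b), and the maximum principle, $\operatorname{tr}\xi\le c$ in $X$. Using Lemma 6(b) again, fix $s<3s_0$ with $Lg+2G<c_0$ on $\Gamma_s$. This choice does not depend on $\beta_n$. On $\Gamma_s$ the sheet $0$ is low for $\xi$, so
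$$
\varphi_\star+\psi_0\le u+\psi_0\le(\xi_\star-c)+\xi_0=\operatorname{tr}\xi-c\le0. \tag{17}
$$
By the integral in Lemma 10 and Hartogs' lemma, the left side vanishes at some point of $\Gamma_s$. Hence $\operatorname{tr}\xi\equiv c$.

By Lemma 8(a), $\xi$ is continuous. So (17) persists in a connected neighborhood of $\Gamma_s$, and there it is a chain of equalities by the maximum principle. In particular,
$$
\varphi_\star=u=\xi_\star-c=-\psi_0\quad\text{near }\Gamma_s. \tag{18}
$$

*Step 2: there are few poles near $K$.* Apply Step 1 with $\beta_n$ replaced by a fixed point mass, which changes neither $u$ nor $s$. By Lemma 10, $\psi_0$ then extends subharmonically across $K$. The subharmonic function $u+\psi_0$ vanishes near $\Gamma_s$, hence throughout $K_s$. Both summands are subharmonic, so $u$ is harmonic in a neighborhood of $K_s$.

Return to the given $\beta_n$. The function $\varphi_\star-u\le0$ is subharmonic near $K_s$ and vanishes near $\Gamma_s$. So $\varphi_\star=u$ on $K_s$.

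*Step 3: the limit.* The measure generating $G$ has no mass near $K$, so $G\to0$ uniformly at $K$. By (16), the sheet $0$ is low for $\xi$ on an annulus around $K$. Lemma 8(c) and (18) now give $\varphi+c=\xi$. Thus
$$
\varphi=\Phi,\qquad\operatorname{tr}\varphi=\widehat u+\widehat U. \tag{19}
$$

Let $D$ be the domain from Lemma 8(b). Then $F:=\Omega\setminus D$ is a cut. The sheet $\star$ is never low, so $u=\varphi^+\ge\frac12\operatorname{tr}\varphi$, and therefore $u=\log|z|+O(1)$ at infinity. Hence the Riesz measure $\lambda$ of $u$ is a probability measure. It is supported on $F$, and $G=G^\lambda$. By (19),
$$
\varphi^+-\varphi^-=h-2G^\lambda\quad\text{in }X .
$$
This gives (4), and $h=\widehat u-\widehat U$ has the stated form. Since $Q_n\leadsto u$, we get (5). In $D$ we have $Q_nf-P_n\leadsto\varphi^-$, and $\varphi^\pm$ are harmonic, which gives (6).

Consider any annulus $\{0<g<s'\}$ contained in $D\cap A$. On it,
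$$
\varphi_0=\widehat U+G^\lambda. \tag{20}
$$
By Lemma 9, $G^\lambda\le Lg$ there, so $\varphi^+-\varphi^-\ge c_0-2Lg$. By continuity, we may take $s'=\min\{3s_0,c_0/(2L)\}$. Put $\delta:=s'/2$. Then $F\cap K_\delta=\varnothing$ and $\deg s_n=o(n)$.

Inside $\Gamma_\delta$, the functions $s_n(f-r_n)$ are holomorphic and $s_n(f-r_n)\leadsto\varphi_0-u$. This subharmonic function equals $2G^\lambda-h$ off $K$, so its maximum on $K$ is $-\inf_\Omega h$. Lemma 6(a) gives (7).

*Step 4: independence of the subsequence.* This follows from the next lemma with $U_1=U_2$, which completes the proof of Theorem 2.

**Lemma 11.** *Let $\varphi^1,\varphi^2$ be limit systems as above, obtained for $U_1,U_2$ from possibly different data and subsequences, and put $u_j:=\varphi^j_\star$. If $M:=\sup_\Omega(\widehat U_1-\widehat U_2)<\infty$, then $\varphi^1\le\varphi^2+M$.*

*Proof.* Put $M':=\max\{M,\max_K(u_1-u_2)\}$ and $\xi:=\max\{\varphi^1-M',\varphi^2\}$. By Lemma 7, the function $\operatorname{tr}\xi-\operatorname{tr}\varphi^2\ge0$ is subharmonic. It is bounded near $\Sigma$. Near $K$ it is at most
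$$
\max\{\varphi^1_0-\varphi^2_0-M',0\}+\max\{u_1-u_2-M',0\},
$$
which tends to zero at $K$ by (20). Hence $\xi=\varphi^2$, that is, $\varphi^1\le\varphi^2+M'$.

Suppose that $M'>M$. Then the function $u_1-u_2$, which is harmonic near $K$, attains its maximum $M'$ on $K$. So it equals $M'$ near $K$, and Lemma 8(c) gives $\varphi^1=\varphi^2+M'$. By (20), $\widehat U_1-\widehat U_2\equiv M'>M$, a contradiction. ∎

Write $\operatorname{osc}:=\sup-\inf$. By Harnack's inequality, there is $\theta<1$ such that $\operatorname{osc}_Kv\le\theta\operatorname{osc}_{K_\delta}v$ for every $v$ harmonic on $K_\delta$. Applying Lemma 11 in both directions, we get
$$
\inf_\Omega(\widehat U_1-\widehat U_2)\le u_1-u_2\le\sup_\Omega(\widehat U_1-\widehat U_2),\qquad
\operatorname{osc}_K(u_1-u_2)\le\theta\operatorname{osc}_\Omega(\widehat U_1-\widehat U_2). \tag{21}
$$

### 3.6. The Extremal Case

We prove Proposition 3, except for the existence of an extremal $U$. Let $\lambda_F$ be the Green equilibrium distribution of $F$. It does not charge $\Sigma$, so (4) and Fubini's theorem give
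$$
\inf_\Omega h\le\int h\,d\lambda_F=2\int G^{\lambda_F}\,d\lambda\le\frac2{\operatorname{cap}(K,F)}\le\tau. \tag{22}
$$
Suppose that $\inf_\Omega h=\tau$. Then $F$ has minimal capacity. Moreover, $h$ attains its infimum in $\Omega$, so $h\equiv\tau$. Now $G^\lambda\le\tau/2=1/\operatorname{cap}(K,F)$, and so $\lambda$ minimizes the Green energy on $F$. That is, $\lambda=\lambda_F$.

If two limit systems both have $h\equiv\tau$, then $\widehat U_1-\widehat U_2=H[u_1-u_2]$. By (21), this function is constant. By Lemma 11, the two systems differ by a constant, so they give the same $F$ and $\lambda$.

Existence follows from Theorem 4(ii), whose proof below does not use it, applied to the safeguarded rule on $n^{-4}$-nets of $\partial K$.

### 3.7. The AAA Algorithm

We prove Theorem 4. Since $K$ is a continuum, $g(z)\le C\operatorname{dist}(z,K)^{1/2}$. The Bernstein–Walsh and Cauchy inequalities then give $|p'|\le Cd^2\|p\|_K$ within distance $d^{-2}$ of $K$, for $p\in\mathcal P_d$.

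Let $\varepsilon_n=o(n^{-3})$ be the mesh of $Z_n$. The set $\partial K$ is connected, so for large $n$ the disk of radius $3(n+2)\varepsilon_n$ about any of its points contains at least $n+2$ points of $Z_n$. Hence $Z_n$ remains $o(n^{-2})$-dense after any $n+1$ points are removed, and the resulting counting measures are regular. Part (i) follows from Theorem 2.

For (ii), fix $\varepsilon\in(0,1)$ and consider the degrees $k\in[\varepsilon n,n]$ of the $n$-th run. Put
$$
\Lambda_k(t):=\min\{\|(p,q)\|:\ q(t)=\ell_k(t)\}=|\ell_k(t)|/|\mathbf q_k(t)| .
$$
Take any sequence of such degrees along which (3) holds. Uniformly on $K$, we have $\chi_k=e^{o(n)}|s_k|$ and $|Q_k/s_k|=e^{ku+o(n)}$. So Lemma 6(a) and (7) give
$$
k^{-1}\log m_k\to-\inf\nolimits_\Omega h. \tag{23}
$$
Further, $|\mathbf q_k|\le e^{ku+o(n)}$ on $K$ by Hartogs' lemma. At the remaining sample points, $|Q_kf-P_k|\le|\ell_k|$ by our normalization. Together with (22) and compactness, this shows that
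$$
\log m_k\ge-\tau k-o(n),\qquad e_k(t_{k+1})\le e^{o(n)}\Lambda_k(t_{k+1}), \tag{24}
$$
uniformly for $\varepsilon n\le k<n$.

We bound the product of the numbers $\Lambda_k(t_{k+1})$ by a volume, as in the analysis of greedy algorithms in [DPW]. Fix a cut $F'$ and a small $s>0$ with $K_s\cap F'=\varnothing$. Put
$$
v_t(z):=\frac{f(z)-f(t)}{z-t}\in L^2(\Gamma_s).
$$
Let $t=t_{k+1}$ and $v=v_t+\sum_{j=1}^ka_jv_{t_j}$. Note that $t_0$ is omitted from the sum. The function
$$
(t-t_0)\,\frac{(z-t)v(z)-(t_0-t)v(t_0)}{z-t_0}
$$
is holomorphic on $K_s$. It has the form $(qf-p)/\ell_k$ with $p,q\in\mathcal P_k$ and
$$
\frac{q(z)}{\ell_k(z)}=\frac{t-t_0}{z-t_0}\Big(1+\sum_{j=1}^ka_j\frac{z-t}{z-t_j}\Big),
$$
which equals $1$ at $z=t$. Consequently,
$$
\Lambda_k(t_{k+1})\le C_s(\#Z_n)^{1/2}\operatorname{dist}\big(v_{t_{k+1}},\operatorname{span}\{v_{t_1},\dots,v_{t_k}\}\big). \tag{25}
$$

Let $I$ be the set of $k\in[\varepsilon n,n)$ for which the inequality in (9) holds, so that $\#I=(1-\varepsilon)n+o(n)$. The product over $I$ of the distances in (25) is at most the volume spanned by the vectors $v_{t_{k+1}}$, $k\in I$. This volume is the product of the singular values of the operator that has these vectors as its columns.

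The divided differences of a rational function of degree at most $j$ span a space of dimension at most $j$. Replacing $f$ by its best approximant on $K_s$, we see that the $(j+1)$-st singular value is at most $C_s\sqrt n\,\rho_j(f,K_s)$. By (9), (24), (25), and (2) for $K_s$,
$$
\sum_{k\in I}\log m_k\le-\frac{(1-\varepsilon)^2n^2}{\operatorname{cap}(K_s,F')}+o(n^2).
$$
Let $s\to0$ and optimize over $F'$. Since $\sum_{k\in I}k\le n^2/2$, we obtain
$$
\sum_{k\in I}(\log m_k+\tau k)\le\tau\varepsilon n^2+o(n^2).
$$
By (24), every term is at least $-o(n)$. So for small $\varepsilon$ there is $k\in I$ with $k\ge(1-\sqrt\varepsilon)n$ and $\log m_k+\tau k\le\tau\sqrt\varepsilon\,n+o(n)$. A diagonal argument gives degrees $k_n$ with
$$
k_n/n\to1,\qquad k_n^{-1}\log m_{k_n}\to-\tau .
$$

Now take any subsequence along which (3) holds at the final degree $n$. The degrees $k_n$ have the same limit $U$, because the two sets of support points differ by $o(n)$ points. They therefore have the same $h$, and (23) gives $\inf_\Omega h=\tau$. By Section 3.6, the whole sequence of outputs is optimal.

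Finally, let $\nu$ be a limit distribution of the support points, and let $\lambda_f'$ be the balayage of $\lambda_f$ onto $K$. In $\Omega$ we have $U=\widehat U=\widehat u-\tau$, so $V^\nu=V^{\lambda_f'}$ there. Both measures are supported on $\partial\Omega$, and they coincide by Carleson's unicity theorem [ST]. ∎

### 3.8. The Sanathanan–Koerner Iteration

We prove Theorem 5. Let $u_k$ be the limit for the normalized denominators of $r_n^{(k)}$. By Lemma 6(a), the next iteration satisfies (3) with $U_{k+1}=u_k-\max_Ku_k$. By induction, Theorem 2 applies for every $k$.

Let $U_f,u_f$ correspond to the extremal case, so that $\widehat U_f=\widehat u_f-\tau$. Put
$$
\omega_k:=\operatorname{osc}_\Omega(\widehat U_k-\widehat U_f),\qquad k\ge1 .
$$
These numbers are finite, since $u_{k-1}$ and $u_f$ are continuous on $K$. By (21),
$$
\omega_{k+1}\le\operatorname{osc}_K(u_k-u_f)\le\theta\,\omega_k .
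$$
Next,
$$
h_k-\tau=H[u_k-u_f]-(\widehat U_k-\widehat U_f).
$$
By (21), both terms on the right take values in the same interval of length $\omega_k$. Hence $|h_k-\tau|\le\omega_k\le\theta^{k-1}\omega_1$. Also $\operatorname{osc}_{\mathbb C}(u_k-u_f)\le\omega_k\to0$, and so $\lambda_k\overset{*}{\to}\lambda_f$. ∎
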